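# A Short Proof of the Complexity Bounds for Stochastic Games with Distributional Entropy Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Latha, Reji and Trivedi study discounted zero-sum games whose reward is the Shannon entropy of the state distribution, under three semantics of randomisation. They show that approximating the value is in PSPACE, that it is in NP for a lone minimiser under two of the semantics, and that it is NP-hard under all three.

We give a simpler, self-contained proof of these bounds at full strength. In every semantics the minimiser can be restricted to pure profiles, and the maximiser loses little by playing a short list of pure profiles. One recursion, evaluated exactly, then gives all the upper bounds, with no modulus of continuity for entropy. The lower bound is a direct count from three-dimensional matching. We also recover the determinacy and comparison theorems.

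## 1 Introduction

Since Shapley [14], discounted stochastic games have been solved by iterating a one-step optimality equation. With finitely many states and actions, each iteration is a finite computation. This changes when the position of the game is a probability distribution over states. There are then infinitely many positions, and a single move must prescribe an action at every state that a player owns.

**Games on distributions.** In the games of Krishna, Latha, Reji and Trivedi [9], Min tries to keep the entropy of the distribution low and Max tries to keep it high. A random choice may either split the mass or be drawn once for all of it. This leads to three semantics: averaged distribution (av), sampled profile (sp) and sampled transition (st). The upper and lower values can differ under av, so there are four value functions in all.

**Algorithms and complexity.** We reprove the following result, stated formally as Theorems 5 and 6.

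> **Main theorem ([9]).** Fix a rational discount. For every fixed positive gap, the gap problems for all four values are in PSPACE. If Min is the only player, the av and sp problems are in NP. For some fixed positive gap, all these problems are NP-hard, even on deterministic one-player games in which pure memoryless strategies are optimal.

**Concavity in place of continuity.** The proof in [9] treats averaging and sampling by different algorithms. For averaging, it rounds both players' moves to nearby grid points and estimates the effect on entropy.

We instead round Max's move *upwards*, so that each action keeps at least a $1-\delta$ fraction of its probability. The rounded move is a mixture containing the original move with weight $1-\delta$. As the value is concave and nonnegative, at most a $\delta$ fraction of it is lost. Concavity also lets Min play pure profiles, which need no rounding.

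The rounded move is a short list of pure profiles, which is also what sparsifying a matrix game produces. The three semantics can therefore share one algorithm and one error estimate. Table 1 compares the two proofs.

| Task | Proof in [9] | This paper |
|---|---|---|
| Identify the values | Backward induction, a limit, and a separate verification of stationary strategies | One telescoping identity |
| Discretise av | Entropy continuity inequality, its propagation to the values, grids for both players | Upward rounding for Max |
| Evaluate entropy | Logarithm series with remainder bounds | Bit length of a power |
| Bound the space | An alternating machine, and two recursions rounded at every level | One exact recursion |
| Prove hardness | Matching gap, set-cover gap, optimisation over a polytope of loads | Matching gap and a count |

*Table 1. The ingredients of the two proofs.*

**Related Work.** The model and the results reproved here are due to [9]. So are the concavity of the averaged values, its proof by mass-weighted mixing, and the purity of Min's moves (Lemma 2). In [9] these facts serve the comparison of semantics and the one-player case, whereas we also use them for the two-player algorithm. Our separating examples are adapted from theirs.

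The verification argument follows the classical pattern of Shapley [14] and Blackwell [3]. The sampled case of Lemma 4 is the argument of Lipton and Young [10] and Althöfer [2], which [9] also uses. Fortnow et al. [6] study the approximation of one-round games with succinctly given matrices. Depth-first evaluation of games with chance moves is standard [12]. So are the elementary devices we use for Borel selection, logarithms and nonnegative concave functions.

The hardness gadget is that of [9]. The problem it encodes is minimum-entropy set cover, introduced by Halperin and Karp [7]. Cardinal, Fiorini and Joret [4] determined its additive approximation threshold, so the underlying hardness is known. We prove it directly, writing entropy as a sum over elements as is customary in that literature [5]. Akshay et al. [1] use a related one-step gadget for entropy objectives in Markov decision processes.

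**Contributions.**

1. *Upper bounds.* Upward rounding gives a list lemma valid for all three semantics. Every upper bound follows from one recursion.
2. *Hardness.* We pass from the matching gap to the entropy gap without estimating cover sizes.
3. *Structure.* One verification argument gives the Bellman equations, sampled determinacy and optimal stationary strategies.

No statement of [9] is assumed. Beyond textbook analysis we use the minimax theorem, Hoeffding's inequality and Petrank's matching gap, each of which [9] also uses.

## 2 Problem Definition

Write $\mathcal D(X)$ for the simplex of distributions on a finite set $X$, and identify each element of $X$ with its Dirac distribution. The entropy
$$H(\mu)=\sum_{x:\,\mu(x)>0}\mu(x)\log_2\frac1{\mu(x)}$$
is continuous and concave, with values in $[0,\log_2|X|]$. Put $h(p)=H(p,1-p)$.

**The arena.** The finite state set is $S=S_{\min}\uplus S_{\max}$. Each state $s$ has a finite nonempty action set $A(s)$, and each $\alpha\in A(s)$ has a successor law $\Delta(s,\alpha)\in\mathcal D(S)$. Play starts from $\mu_0\in\mathcal D(S)$.

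A *pure profile* of a player picks an action at each of that player's states. We write $a$ for profiles of Min and $b$ for profiles of Max. Put
$$n=|S|,\qquad m=\sum_{s\in S}|A(s)|.$$
Then $H\le m$ on $\mathcal D(S)$, and each player has at most $2^m$ profiles.

A *move* is a distribution over a player's profiles, written $\sigma$ for Min and $\tau$ for Max. The marginal $\bar\sigma(s,\alpha)$ is the probability under $\sigma$ that $a(s)=\alpha$, and $\bar\tau$ is defined likewise.

**Three semantics.** Given moves $\sigma,\tau$, draw $(a,b)\sim\sigma\times\tau$. Then draw a map $\xi:S\to S$ by choosing the $\xi(s)$ independently, each from the successor law of the action selected at $s$. Define
$$\Psi_\xi(\mu)(s')=\sum_{s:\,\xi(s)=s'}\mu(s),\qquad
\Phi_{a,b}(\mu)=\mathbb E[\Psi_\xi(\mu)\mid a,b],\qquad
\Upsilon_{\sigma,\tau}(\mu)=\mathbb E[\Phi_{a,b}(\mu)].$$
The successor of $\mu$ is $\Upsilon_{\sigma,\tau}(\mu)$ under av, $\Phi_{a,b}(\mu)$ under sp, and $\Psi_\xi(\mu)$ under st. By linearity of expectation,
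$$\Upsilon_{\sigma,\tau}(\mu)=\sum_{s\in S_{\min},\,\alpha}\mu(s)\bar\sigma(s,\alpha)\Delta(s,\alpha)+\sum_{s\in S_{\max},\,\alpha}\mu(s)\bar\tau(s,\alpha)\Delta(s,\alpha).\tag{1}$$
In particular $\Phi_{a,b}=\Upsilon_{a,b}$. If $S_{\max}=\emptyset$, Max has only the empty profile and we write $\Phi_a$.

In [9], a move under av is a family of statewise mixed actions. This gives the same game: (1) depends only on marginals, and every such family is the family of marginals of its product law. Both translations are continuous.

**Values and decision problems.** A *strategy* is a Borel map from histories $(\mu_0,\dots,\mu_t)$ to moves. It is *stationary* if it reads only $\mu_t$. For $\gamma\in(0,1)$, a pair of strategies has payoff
$$\mathsf{Obj}=(1-\gamma)\sum_{t\ge0}\gamma^t\,\mathbb E[H(\mu_t)].$$
Under semantics $\star$, the upper value is $V_\star^+=\inf_{\text{Min}}\sup_{\text{Max}}\mathsf{Obj}$ and the lower value is $V_\star^-=\sup_{\text{Max}}\inf_{\text{Min}}\mathsf{Obj}$. Both are functions of the initial distribution. The game is *determined* if they agree.

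> **Problem.** Fix a semantics $\star$, a sign $\diamond\in\{+,-\}$, and rationals $\gamma\in(0,1)$ and $\varepsilon_0>0$. The input is an explicit arena, its initial distribution and a threshold $v$, with all numbers rational and in binary.
>
> - $\mathsf{GapVal}^\diamond_{\star,\varepsilon_0}$: accept if $V_\star^\diamond(\mu_0)\le v-\varepsilon_0$, and reject if $V_\star^\diamond(\mu_0)\ge v+\varepsilon_0$.
> - $\mathsf{ValDec}^\diamond_\star$: decide whether $V_\star^\diamond(\mu_0)\le v$.

## 3 Bellman Characterisations

For a function $f$ on distributions, let $C_f^\star(\mu,\sigma,\tau)$ be its expectation at the successor of $\mu$:
$$C_f^{\mathsf{av}}=f(\Upsilon_{\sigma,\tau}(\mu)),\qquad
C_f^{\mathsf{sp}}=\mathbb E[f(\Phi_{a,b}(\mu))],\qquad
C_f^{\mathsf{st}}=\mathbb E[f(\Psi_\xi(\mu))].$$
We drop $\star$ when it is clear. For continuous $f$, define
$$\mathcal T_\star^+f=(1-\gamma)H+\gamma\min_\sigma\max_\tau C_f^\star,\qquad
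\mathcal T_\star^-f=(1-\gamma)H+\gamma\max_\tau\min_\sigma C_f^\star.$$

**Theorem 1 (Bellman characterisations).** *Each $\mathcal T_\star^\diamond$ is a $\gamma$-contraction of the continuous functions on $\mathcal D(S)$ in the supremum norm, and its fixed point is $V_\star^\diamond$. Moreover:*

1. *A stationary strategy attains the outer extremum in the definition of $V_\star^\diamond$, from every initial distribution.*
2. *The iterate $W_t=(\mathcal T_\star^\diamond)^t0$ is the corresponding $t$-stage value, and $0\le V_\star^\diamond-W_t\le\gamma^t\log_2n$.*
3. *Under sp and st, the upper and lower values are equal. We denote them by $V_{\mathsf{sp}}$ and $V_{\mathsf{st}}$.*

*Proof intuition (full proof in Appendix A.1).* The payoff differs from the fixed point by a discounted sum of one-step discrepancies. Each player can control the sign of every term.

From now on, $V$ is one of $V_{\mathsf{av}}^+,V_{\mathsf{av}}^-,V_{\mathsf{sp}},V_{\mathsf{st}}$, and $C$ refers to its semantics. Thus $0\le V\le m$. To treat the four cases together, write
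$$\operatorname*{opt}_{a,\tau}=\begin{cases}\min_a\max_\tau&\text{if }V=V_{\mathsf{av}}^+,\\ \max_\tau\min_a&\text{otherwise.}\end{cases}$$

**Lemma 2 (Concavity and pure moves).** *The functions $V_{\mathsf{av}}^+$ and $V_{\mathsf{av}}^-$ are concave. Each of the four values satisfies*
$$V(\mu)=(1-\gamma)H(\mu)+\gamma\operatorname*{opt}_{a,\tau}C_V(\mu,a,\tau),\tag{2}$$
*where $a$ ranges over pure profiles only.*

*Proof intuition (full proof in Appendix A.2).* When two distributions are mixed, Max can route each part as before, which gives concavity. A concave function on a simplex attains its minimum at a vertex.

## 4 Determinacy Across the Three Semantics

The structural theorems of [9] follow from Section 3. The later sections do not depend on this one.

**Theorem 3 (Determinacy and comparison).**

1. *Under av, determinacy fails on a deterministic arena with two states.*
2. *Under sp and st, every game is determined. Both players have stationary randomised strategies that are optimal against all history-dependent opponents.*
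3. *Always $V_{\mathsf{av}}^+\ge V_{\mathsf{av}}^-\ge\max\{V_{\mathsf{sp}},V_{\mathsf{st}}\}$. If $S_{\max}=\emptyset$, then $V_{\mathsf{av}}^+=V_{\mathsf{av}}^-=V_{\mathsf{sp}}$.*
4. *Each of $V_{\mathsf{sp}}$ and $V_{\mathsf{st}}$ can strictly exceed the other.*

*Proof intuition (full proof in Appendix B).* Part 2 is contained in Theorem 1. Part 3 is Jensen's inequality for the single function $V_{\mathsf{av}}^-$. The other parts are small examples.

## 5 Gap Value Upper Bounds

In (2), only Max still has infinitely many moves. A *$k$-list* is a sequence $\ell=(b_1,\dots,b_k)$ of Max's profiles, possibly with repetitions. We identify it with the move that picks $b_i$ for a uniformly random index $i$.

**Lemma 4 (Short lists).** *Let $q\ge1$ be an integer and let $k=mq^2$. For every distribution $\mu$ and move $\tau$, there is a $k$-list $\ell$ such that*
$$C_V(\mu,a,\ell)\ge C_V(\mu,a,\tau)-\frac mq\qquad\text{for every pure profile }a.$$

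*Proof.* **Averaged semantics.** For each $s\in S_{\max}$, write a row of actions in which each $\alpha\in A(s)$ occurs $\lceil(k-m)\bar\tau(s,\alpha)\rceil$ times. The row has length at most $k-m+|A(s)|\le k$. Pad it to length $k$ with actions from $A(s)$. The columns of the resulting table form a $k$-list $\ell$.

With $\delta=m/k\le1/q$, we have $\bar\ell\ge(1-\delta)\bar\tau$. Hence $\bar\ell=(1-\delta)\bar\tau+\delta\bar\tau'$ for some move $\tau'$. By (1),
$$\Upsilon_{a,\ell}(\mu)=(1-\delta)\Upsilon_{a,\tau}(\mu)+\delta\,\Upsilon_{a,\tau'}(\mu).$$
As $V$ is concave and nonnegative, $C_V(\mu,a,\ell)\ge(1-\delta)C_V(\mu,a,\tau)$. The loss is at most $\delta m\le m/q$.

**Sampled semantics.** Draw $b_1,\dots,b_k$ independently from $\tau$. For fixed $a$, the number $C_V(\mu,a,\ell)$ is the mean of the variables $C_V(\mu,a,b_i)\in[0,m]$, each with expectation $C_V(\mu,a,\tau)$.

By Hoeffding's inequality [8, Theorem 2], a mean of $k$ independent $[0,m]$-valued variables falls at least $d>0$ below its expectation with probability at most $\exp(-2kd^2/m^2)$. For $d=m/q$ this bound is $e^{-2m}$. The probability of failure for some $a$ is therefore at most $2^me^{-2m}<1$. ∎

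**Evaluating entropy.** For rational $x\ge1$ and rational $\mu$, put
$$\lambda_q(x)=\frac{\lfloor q\log_2x\rfloor}{q},\qquad
H_q(\mu)=\sum_{s:\,\mu(s)>0}\mu(s)\,\lambda_q\!\left(\frac1{\mu(s)}\right).$$
The integer $\lfloor q\log_2x\rfloor$ is one less than the bit length of $\lfloor x^q\rfloor$. Both functions are thus computable exactly, in time polynomial in $q$ and the size of the argument. By definition,
$$0\le H_q\le H\le H_q+1/q.\tag{3}$$

**Theorem 5 (Upper bounds).** *Fix rational $\gamma\in(0,1)$ and $\varepsilon_0>0$.*

1. *For every semantics and both signs, $\mathsf{GapVal}^\diamond_{\star,\varepsilon_0}\in\mathsf{PSPACE}$. If $\gamma$ and $\varepsilon_0$ are included in the input, the space is polynomial in the input length, $1/(1-\gamma)$ and $1/\varepsilon_0$.*
2. *For games with $S_{\max}=\emptyset$, the av and sp problems are in $\mathsf{NP}$.*

*Proof.* Set
$$q=\left\lceil\frac{2m}{(1-\gamma)\varepsilon_0}\right\rceil,\qquad k=mq^2.$$
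On rational distributions, define $Z_0=0$ and
$$Z_{r+1}(\mu)=(1-\gamma)H_q(\mu)+\gamma\operatorname*{opt}_{a,\ell}C_{Z_r}(\mu,a,\ell),\tag{4}$$
where $\ell$ ranges over $k$-lists. The algorithm accepts exactly when $Z_q(\mu_0)<v$.

**Step 1: correctness.** We show by induction that
$$0\le V-Z_r\le e_r,\qquad\text{where } e_r=\gamma^rm+\frac m{q(1-\gamma)}.$$
For $r=0$ this follows from $0\le V\le m$. Three changes turn the right side of (2) into that of (4), and none can increase it:

- Replacing $H$ by $H_q$ costs at most $(1-\gamma)/q$, by (3).
- Restricting Max to $k$-lists costs at most $\gamma m/q$. This holds in either order of optimisation, since the list in Lemma 4 works for all $a$ at once.
- Then replacing $C_V$ by $C_{Z_r}$ costs at most $\gamma e_r$.

The total is at most $m/q+\gamma e_r=e_{r+1}$, which completes the induction.

Since $q\gamma^q\le\sum_{j<q}\gamma^j\le1/(1-\gamma)$, we have $e_q\le2m/(q(1-\gamma))\le\varepsilon_0$. Thus
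$$V(\mu_0)-\varepsilon_0\le Z_q(\mu_0)\le V(\mu_0),$$
and the test is correct on both sides of the promise.

**Step 2: space.** The quantity $C_{Z_r}(\mu,a,\ell)$ is a convex combination of values of $Z_r$. It has one term under av, one for each list index $i$ under sp, and one for each pair $(i,\xi)$ under st.

Evaluate (4) depth first. A call stores $\mu$, the loop counters $a,\ell,i,\xi$, and a running sum, minimum and maximum. The counters have polynomial length and the recursion has depth $q$. It remains to bound the numbers.

Let $D$ be the product of the denominators in $\gamma$, $\mu_0$ and $\Delta$. Every update is linear with coefficients that are multiples of $1/(kD)$. Hence $N=D(kD)^q$ is a common denominator for all distributions visited, and $qN$ is one for their values under $H_q$. The weights in the convex combinations are multiples of $1/(kD^n)$.

By induction on $r$, each value of $Z_r$ that occurs, and each running quantity in that call, lies in $[0,m]$ and is a multiple of
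$$\frac1{qN(kD^{n+1})^r}.$$
For $r\le q$, these numbers have bit length polynomial in $q$ and the input length. This proves part 1.

**Step 3: the one-player case.** If $S_{\max}=\emptyset$, then $C_f(\mu,a,\ell)=f(\Phi_a(\mu))$ under both av and sp. Unrolling (4) gives
$$Z_q(\mu_0)=\min_{a_0,\dots,a_{q-1}}(1-\gamma)\sum_{t<q}\gamma^tH_q(\mu_t),\qquad\mu_{t+1}=\Phi_{a_t}(\mu_t).$$
A sequence of profiles that makes the minimised expression less than $v$ is a certificate of polynomial length. By the denominator bounds in Step 2, it can be checked in polynomial time. ∎

## 6 Gap Value Lower Bounds

We use the following form of Petrank's theorem on three-dimensional matching [13, Theorem 4.4].

> There is a rational $\eta\in(0,1)$ for which the following cases are NP-hard to distinguish, given a nonempty finite set $U$ and a family $\mathcal F$ of three-element subsets of $U$.
>
> - *Yes:* some subfamily of $\mathcal F$ partitions $U$.
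> - *No:* every pairwise disjoint subfamily of $\mathcal F$ covers at most $(1-\eta)|U|$ elements.

**Theorem 6 (One-player hardness).** *Let $\gamma\in(0,1)$ be rational and let $\varepsilon_0=\gamma\eta/6$. For every semantics and both signs, $\mathsf{GapVal}^\diamond_{\star,\varepsilon_0}$ is NP-hard. This holds on deterministic games with $S_{\max}=\emptyset$ in which a pure memoryless strategy is optimal.*

*Proof.* **The gadget.** Take one state for each element of $U$, and one absorbing state for each triple in $\mathcal F$ and each singleton subset of $U$. Min owns all states. At $u\in U$, Min chooses one of these sets containing $u$ and moves there deterministically. Let $\mu_0$ be uniform on $U$.

The three updates agree for a pure profile, and the distribution is constant from time $1$ onwards. For each of the four values, (2) therefore gives
$$V(\mu_0)=(1-\gamma)\log_2|U|+\gamma\min_aH(\Phi_a(\mu_0)).$$
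Playing a minimising profile in every round attains this value.

**The count.** Given $a$, let $c_u\in\{1,2,3\}$ be the number of elements sent to the same set as $u$, including $u$. Then $H(\Phi_a(\mu_0))=|U|^{-1}\sum_u\log_2(|U|/c_u)$. With $v_0=\log_2|U|-\gamma\log_23$, we obtain
$$V(\mu_0)=v_0+\frac\gamma{|U|}\min_a\sum_{u\in U}\log_2\frac3{c_u}.$$
Every summand is nonnegative. In a yes-instance Min can make all $c_u$ equal to $3$, so $V(\mu_0)=v_0$.

For any profile, the elements with $c_u=3$ form a disjoint union of triples of $\mathcal F$. In a no-instance, at least $\eta|U|$ elements therefore have $c_u\le2$. Each contributes at least $\log_2(3/2)>1/2$, so $V(\mu_0)\ge v_0+3\varepsilon_0$.

**The threshold.** Any rational $v\in[v_0+\varepsilon_0,v_0+2\varepsilon_0]$ completes the reduction. With $q=\lceil2/\varepsilon_0\rceil$, the number $v=\lambda_q(|U|)-\gamma\lambda_q(3)+3\varepsilon_0/2$ lies in this interval and is computable in polynomial time. ∎

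## 7 Exact-Threshold Complexity

**Corollary 7 (Exact-value hardness).** *For every semantics and both signs, $\mathsf{ValDec}^\diamond_\star$ is NP-hard on the games of Theorem 6.*

*Proof.* That reduction gives $V(\mu_0)<v$ on yes-instances and $V(\mu_0)>v$ on no-instances. ∎

For upper bounds on the exact problem, we have nothing to add to the discussion in [9, Section 7].

## 8 Conclusion

Once Min plays pure profiles and Max plays short lists, the four gap problems of [9] are instances of the recursion (4). They differ only in the order of two extrema and in where the averaging takes place. Under av, concavity and nonnegativity do the work previously done by quantitative continuity of entropy. The gap between NP-hardness and PSPACE remains open for two players, and for one player under st.

## A Bellman Characterisations

### A.1 Proof of Theorem 1

**Contraction.** Let $\mathcal T$ be one of the operators. If $f$ is continuous, then $C_f$ is continuous on a compact set, so $\mathcal Tf$ is continuous. The operator is monotone, and $\mathcal T(f+c)=\mathcal Tf+\gamma c$ for constants $c$. It is therefore a $\gamma$-contraction, with a unique fixed point $F$.

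Since $\mathcal T$ preserves the bounds $0\le f\le\log_2n$, we have $0\le F\le\log_2n$. Applying $\mathcal T^t$ to these inequalities gives $W_t\le F\le W_t+\gamma^t\log_2n$.

**Borel choices.** Let $g$ be continuous on $K\times X$, with $K$ compact metric and $X$ a simplex. Fix a continuous surjection $\phi:[0,1]\to X$ (a Peano curve), and let $u(z)$ be the least maximiser of $g(z,\phi(\cdot))$. The pairs $(z,u)$ in which $u$ is a maximiser form a compact set. Thus each set $\{z:u(z)\le c\}$ is the projection of a compact set, and is closed. So $z\mapsto\phi(u(z))$ is a Borel choice of maximiser. The same applies to minimisers.

**Verification.** We treat the upper value. Exchanging the players and reversing the inequalities gives the lower value.

Choose Borel maps $\sigma^*$ and $\tau^*$ such that $\sigma^*(\mu)$ minimises $\max_\tau C_F(\mu,\cdot,\tau)$ and $\tau^*(\mu,\sigma)$ maximises $C_F(\mu,\sigma,\cdot)$. Consider any two strategies, with moves $\sigma_j,\tau_j$ at time $j$. Given the history up to time $j$, the expectation of $F(\mu_{j+1})$ is $C_F(\mu_j,\sigma_j,\tau_j)$. Since $F$ is bounded, telescoping gives
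$$\mathsf{Obj}-F(\mu_0)=\sum_{j\ge0}\gamma^j\,\mathbb E\big[(1-\gamma)H(\mu_j)+\gamma C_F(\mu_j,\sigma_j,\tau_j)-F(\mu_j)\big].\tag{5}$$
If Min plays the stationary strategy $\sigma^*$, every bracket is at most $0$, whatever Max does. Conversely, fix any strategy $\pi$ of Min. Then
$$(\mu_0,\dots,\mu_j)\longmapsto\tau^*\big(\mu_j,\pi(\mu_0,\dots,\mu_j)\big)$$
is a strategy of Max, and against $\pi$ it makes every bracket at least $0$. Hence $V_\star^+=F$, and $\sigma^*$ attains the infimum.

For the $t$-stage payoff, take the sum in (5) over $j<t$. Replace $F(\mu_j)$ by $W_{t-j}(\mu_j)$, and use $C_{W_{t-j-1}}$ and its Borel choices at time $j$. Since $W_0=0$, the sum again telescopes, and the same argument identifies $W_t$ with the $t$-stage value.

**Sampled semantics.** Under sp and st, $C_f$ is bilinear in $(\sigma,\tau)$. By the minimax theorem [11], $\min\max=\max\min$ for a bilinear function on a product of two finite-dimensional simplices. Thus $\mathcal T_\star^+=\mathcal T_\star^-$, and their fixed points agree. ∎

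### A.2 Proof of Lemma 2

**Concavity.** Work under av. Let $f$ be continuous and concave, and let $g$ be either $\max_\tau\min_\sigma C_f$ or $\min_\sigma\max_\tau C_f$. Suppose $\mu=\theta\mu'+(1-\theta)\mu''$ with $\theta\in[0,1]$. For moves $\tau',\tau''$, choose a move $\tau$ satisfying
$$\mu(s)\bar\tau(s,\alpha)=\theta\mu'(s)\bar\tau'(s,\alpha)+(1-\theta)\mu''(s)\bar\tau''(s,\alpha)\qquad(s\in S_{\max}).$$
This is possible because the right side is nonnegative and sums over $\alpha$ to $\mu(s)$. By (1) and concavity of $f$, every $\sigma$ satisfies
$$C_f(\mu,\sigma,\tau)\ge\theta\,C_f(\mu',\sigma,\tau')+(1-\theta)\,C_f(\mu'',\sigma,\tau'').\tag{6}$$
For $\max\min$, take $\tau',\tau''$ optimal at $\mu',\mu''$, and let $\sigma$ be a best reply to $\tau$ at $\mu$. For $\min\max$, take $\sigma$ optimal at $\mu$, and let $\tau',\tau''$ be best replies to $\sigma$ at $\mu',\mu''$.

In both cases the left side of (6) is at most $g(\mu)$, and the right side is at least $\theta g(\mu')+(1-\theta)g(\mu'')$. So $g$ is concave. As $H$ is concave too, $\mathcal T_{\mathsf{av}}^\pm$ preserves concavity. Hence $V_{\mathsf{av}}^\pm=\lim_t(\mathcal T_{\mathsf{av}}^\pm)^t0$ is concave.

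**Pure moves.** A concave function of $\sigma$ attains its minimum at a pure profile. For $V_{\mathsf{av}}^-$, $V_{\mathsf{sp}}$ and $V_{\mathsf{st}}$, the function $C_V$ is concave in $\sigma$, so $V=\mathcal T_\star^-V$ gives (2).

For $V_{\mathsf{av}}^+$, observe that (1) is jointly affine in $(\sigma,\tau)$. Thus $C_V$ is jointly concave in $(\sigma,\tau)$, and its partial maximum $\max_\tau C_V$ is concave in $\sigma$. Now $V=\mathcal T_{\mathsf{av}}^+V$ gives (2). ∎

## B Determinacy and Comparison of the Semantics

*Proof of Theorem 3.* **Part 1.** Give each player one state, from which it may move deterministically to either state. Start from the uniform distribution.

Against a fixed strategy of Min, Max can use the complementary probabilities at every history. The distribution stays uniform, so $V_{\mathsf{av}}^+=1$.

Now fix a strategy of Max. Its first move sends mass at least $1/4$ to some state. Min sends its mass $1/2$ there too, which makes $H(\mu_1)\le h(1/4)$. Hence
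$$V_{\mathsf{av}}^-\le1-\gamma(1-\gamma)\big(1-h(1/4)\big)<1.$$

**Part 2.** By Theorem 1, the upper and lower values agree. The same theorem gives Min a stationary strategy guaranteeing the upper value, and Max one guaranteeing the lower value.

**Part 3.** The inequality $V_{\mathsf{av}}^+\ge V_{\mathsf{av}}^-$ is immediate from the definitions. Let $f=V_{\mathsf{av}}^-$, which is concave. Jensen's inequality gives $C_f^{\mathsf{av}}\ge C_f^{\mathsf{sp}}\ge C_f^{\mathsf{st}}$. For either sampled semantics, it follows that $f=\mathcal T_{\mathsf{av}}^-f\ge\mathcal T_\star^-f$. By monotonicity, $f\ge(\mathcal T_\star^-)^tf$ for all $t$, and the right side tends to $V_\star$.

If $S_{\max}=\emptyset$, equation (2) for either averaged value reads $V(\mu)=(1-\gamma)H(\mu)+\gamma\min_aV(\Phi_a(\mu))$. This is the fixed-point equation of $\mathcal T_{\mathsf{sp}}^-$, so $V=V_{\mathsf{sp}}$.

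**Part 4.** Start with all mass on a state whose only action leads to two absorbing states with equal probability. Then $V_{\mathsf{sp}}=\gamma>0=V_{\mathsf{st}}$.

For the reverse inequality, use seven states $u_1,u_2,r,w_1,w_2,z_0,z_1$, of which $z_0$ and $z_1$ are absorbing. Start with mass $1/4$ on each of $u_1,u_2,r,z_1$. The only action at $u_i$ leads to $w_i$, and the only action at $r$ leads to $w_1$ or $w_2$ with equal probability. At each $w_i$, Max chooses between $z_0$ and $z_1$.

Under sp, the masses on $(w_1,w_2,z_1)$ at time $1$ are $(3/8,3/8,1/4)$, with entropy below $1.57$. From time $2$ on, $z_0$ holds mass $0$, $3/8$ or $3/4$, so the entropy is at most $h(3/8)<0.96$.

Under st, the masses at time $1$ are $(1/2,1/4,1/4)$ or $(1/4,1/2,1/4)$, with entropy $1.5$. Max sends the heavier $w_i$ to $z_0$ and the lighter one to $z_1$, and the entropy is $1$ from then on.

Thus $V_{\mathsf{st}}-V_{\mathsf{sp}}\ge0.04\gamma^2-0.07\gamma(1-\gamma)$, which is positive for $\gamma=9/10$. ∎
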